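\documentclass[10pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\kap}{\kappa}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Xc}{\overset{\circ}{X}}

\begin{document}

\title{A short proof of the finiteness of Witt vector cohomologies
of quasi-$F$-split proper schemes, and a bound for Artin-Mazur heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Let $Z$ be a proper scheme of finite Yobuko height $h$ over a perfect
field $\kap$ of characteristic $p>0$. A theorem of Nakkajima says that
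$H^q(Z,\cW(\cO_Z))$ is finitely generated over $\cW(\kap)$.
We give a short proof by showing directly, from $FV=p=VF$, that the number of
generators of $H^q(Z,\cW_n(\cO_Z))$ cannot increase once $n\geq h$.
Neither auxiliary sheaves nor Serre's finiteness criterion are needed.
The proof shows that $h\cdot\dim_{\kap}H^q(Z,\cO_Z)$ generators suffice,
and this extends Nakkajima's inequality between Artin-Mazur heights and
the Yobuko height to formal Lie groups of any dimension.

\section{Introduction}\label{sec:int}

Fix a prime $p$ and a perfect field $\kap$ of that characteristic.
Write $\cW$ for the ring of Witt vectors of $\kap$ and $\sigma$ for its
Frobenius automorphism. Throughout, $Z$ denotes a proper $\kap$-scheme and
$q$ a nonnegative integer.

The {\it Yobuko height} $h_F(Z)$, or quasi-$F$-split height, was introduced in
\cite{y}. It is the least $n\geq 1$ for which there is a
$\cW_n(\cO_Z)$-linear morphism $\rho\colon F_*(\cW_n(\cO_Z))\lo\cO_Z$,
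where $F_*$ is the direct image by Frobenius, such that
\begin{equation*}
\rho(a_0^p,\ldots,a_{n-1}^p)=a_0 \qquad (a_0,\ldots,a_{n-1}\in\cO_Z).
\tag{1.0.1}\label{eq:rho}
\end{equation*}
When such an $n$ exists, $Z$ is called {\it quasi-$F$-split};
otherwise $h_F(Z):=\infty$. The case $h_F(Z)=1$ is that of $F$-split schemes.

Joshi and Rajan showed that the Witt vector cohomologies of a proper smooth
$F$-split scheme are finitely generated (\cite{j}, \cite{jr}).
The main theorem of \cite{n} extends this to all finite heights:

\begin{theo}[{\bf \cite[(1.2)]{n}, \cite[Theorem 2.7 (2)]{yhw}}]\label{theo:n}
If $Z$ is quasi-$F$-split, then the $\cW$-module $H^q(Z,\cW(\cO_Z))$ is
finitely generated for every $q$.
\end{theo}

\noindent
Nakkajima states this for the underlying scheme $Z=\Xc$ of a proper log smooth
scheme $X$ of Cartier type over a fine log scheme $s$ with underlying scheme
${\rm Spec}(\kap)$. The formulation for all proper schemes is in \cite{yhw}.
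Combining (\ref{theo:n}) with theorems of Joshi, Nakkajima obtains the
Hodge-Witt decomposition for quasi-$F$-split proper smooth threefolds and a
finiteness result for their Chow groups (\cite[(1.8), (1.12)]{n}).

The simplest earlier proof that we know is Yobuko's account in \cite{yhw}
of Nakkajima's argument; Zou follows the same route for algebraic spaces in
\cite[\S2.2]{z}. It has three steps.

(1) One introduces the quotient sheaves $\cW_n(\cO_Z)/p$ and $\cW_n(\cO_Z)/F$
(the latter is $B_n\Omega^1_{X/s}$ in \cite{n}) and establishes two exact
sequences relating them. In \cite{n} these come from a diagram due to Yobuko.

(2) From the cohomologies of these sequences one finds that
$\dim_{\kap}H^q(Z,\cW_n(\cO_Z)/F)$ is eventually nonincreasing in $n$.

(3) One applies Serre's criterion (\cite[\S5, Corollaire 1]{s}).
This passes to the limit to show that $F$ has a cokernel of finite length on
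$H^q(Z,\cW(\cO_Z))$, and then uses a finiteness theorem for $V$-adically
complete modules with operators $F$ and $V$ (\cite[\S5, Proposition 3]{s}).

In this article we count generators directly, and we obtain (\ref{theo:n})
in the following stronger form:

\begin{theo}\label{theo:main}
If $Z$ is quasi-$F$-split, then each of the $\cW$-modules
$H^q(Z,\cW_n(\cO_Z))$ $(n\geq 1)$ and $H^q(Z,\cW(\cO_Z))$ can be generated by
$h_F(Z)\cdot\dim_{\kap}H^q(Z,\cO_Z)$ elements.
\end{theo}

\noindent
The argument is as follows. Set $M_n:=H^q(Z,\cW_n(\cO_Z))$ and consider
$F\colon M_{n+1}\lo M_n$ and $V\colon M_n\lo M_{n+1}$.
For $n\geq h_F(Z)$, the formula (\ref{eq:rho}) gives $\Ker F\subset VM_n$.
Hence the lengths satisfy
\begin{equation*}
\ell(\Ker VF)\leq \ell(\Ker F)+\ell(\Ker V)=\ell(\Ker FV).
\end{equation*}
Since $VF=p$ and $FV=p$, the two ends are the minimal numbers of generators of
$M_{n+1}$ and of $M_n$. A bound for these numbers passes to the projective
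limit.

We owe to \cite{n} and \cite{yhw} the idea of finding an invariant which stops
increasing at $n=h_F(Z)$, and the two sequences in step (1) also reflect
the two factorizations of $p$. What we change is to factor $p$ on the groups
$M_n$ themselves. Then step (1) disappears and step (2) is replaced by the
line displayed above. Because the invariant is now the number of generators,
step (3) is replaced by an elementary fact on $\cW$-modules in which $F$ and
$V$ play no role; we include its proof.

The bound in (\ref{theo:main}) also gives two further theorems of \cite{n},
in sharper forms. Let $\Phi^q_{Z/\kap}$ be the Artin-Mazur functor
(\cite{am}), which sends an artinian local $\kap$-algebra $A$ with residue
field $\kap$ to the kernel of
$H^q_{\rm et}(Z\otimes_{\kap}A,\mathbb{G}_m)\lo H^q_{\rm et}(Z,\mathbb{G}_m)$.
When it is pro-representable, its height is denoted by $h^q(Z/\kap)$.

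\begin{coro}\label{coro:ht}
Suppose that $\Phi^q_{Z/\kap}$ is pro-represented by a nonzero formal Lie
group. Then
\begin{equation*}
h^q(Z/\kap)\leq h_F(Z)\cdot\dim_{\kap}H^q(Z,\cO_Z).
\end{equation*}
In particular, $h^q(Z/\kap)\leq h_F(Z)$ whenever $\Phi^q_{Z/\kap}$ is
pro-representable, $H^q(Z,\cO_Z)\simeq\kap$ and $H^{q+1}(Z,\cO_Z)=0$.
\end{coro}

\noindent
The last inequality is proved in \cite[(1.5)]{n} for $Z=\Xc$, under the
additional hypothesis that certain Bockstein operators vanish.
Zou has noted that this hypothesis can be dropped in the case
$h^q(Z/\kap)=\infty$ (\cite[\S2.3]{z}).

\begin{coro}[{\bf cf.~\cite[(1.3)]{n}}]\label{coro:b}
For $X/s$ as above with $\Xc$ quasi-$F$-split, and for all $n\geq 1$,
\begin{equation*}
\dim_{\kap}H^q(X,B_n\Omega^1_{X/s})\leq
h_F(\Xc)\cdot\bigl(\dim_{\kap}H^q(X,\cO_X)+\dim_{\kap}H^{q+1}(X,\cO_X)\bigr).
\end{equation*}
\end{coro}

The article is arranged as follows.
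In \S\ref{sec:w} we list the basic properties of Witt vectors that we use.
In \S\ref{sec:fin} we prove (\ref{theo:main}).
In \S\ref{sec:ub} we deduce (\ref{coro:ht}) and (\ref{coro:b}), and we show
by an example that the bound in (\ref{theo:main}) is attained.

\bigskip
\noindent
{\bf Notation.}
For a $\cW$-module $N$, we write $\ell(N)$ for its length and ${}_pN$ for the
kernel of $p\colon N\lo N$. If $\ell(N)<\infty$, then $N$ is a finite direct
sum of modules $\cW/p^i$ $(i\geq 1)$. In this case $\ell({}_pN)$ is the number
of summands, which is the minimal number of generators of $N$.

\section{Witt vector cohomologies}\label{sec:w}

In this section we fix the operators on Witt vectors; everything here is
standard (\cite{s}, \cite[0, \S1]{idw}).

For $n\geq 1$ there are morphisms of abelian sheaves
\begin{align*}
F&\colon\cW_{n+1}(\cO_Z)\lo\cW_n(\cO_Z), &
(a_0,\ldots,a_n)&\longmapsto(a_0^p,\ldots,a_{n-1}^p),\\
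V&\colon\cW_n(\cO_Z)\lo\cW_{n+1}(\cO_Z), &
(a_0,\ldots,a_{n-1})&\longmapsto(0,a_0,\ldots,a_{n-1}),\\
R&\colon\cW_{n+1}(\cO_Z)\lo\cW_n(\cO_Z), &
(a_0,\ldots,a_n)&\longmapsto(a_0,\ldots,a_{n-1}),
\end{align*}
and they satisfy $FV=p$ and $VF=p$. We keep the same letters for the induced
maps between the $\cW$-modules
\begin{equation*}
M_n:=H^q(Z,\cW_n(\cO_Z)).
\end{equation*}
These maps are $\sigma$-linear, $\sigma^{-1}$-linear and linear, respectively.
Since $\sigma$ is an automorphism, their kernels and images are submodules,
and lengths are additive just as for linear maps.

The exact sequence $0\to\cW_n(\cO_Z)\to\cW_{n+1}(\cO_Z)\to\cO_Z\to 0$
given by $V$ and $R^n$ induces an exact sequence
\begin{equation*}
M_n\overset{V}{\lo}M_{n+1}\overset{R^n}{\lo}H^q(Z,\cO_Z).
\tag{2.0.1}\label{eq:ex}
\end{equation*}
By induction on $n$ and the properness of $Z$,
\begin{equation*}
\ell(M_n)\leq n\cdot\dim_{\kap}H^q(Z,\cO_Z)<\infty.
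\tag{2.0.2}\label{eq:len}
\end{equation*}
Finally,
\begin{equation*}
H^q(Z,\cW(\cO_Z))=\varprojlim_{R}M_n.
\tag{2.0.3}\label{eq:lim}
\end{equation*}

\begin{rema}
In \cite{s} the equality (\ref{eq:lim}) is the definition of the left hand
side, and the earlier proofs of (\ref{theo:n}) use it as well.
It also holds for the cohomology of the sheaf $\varprojlim_n\cW_n(\cO_Z)$.
Indeed, by \cite[$0_{\rm III}$ (13.3.1)]{ega}, cohomology commutes with the
limit of a sequence of abelian sheaves provided that, on a basis of open sets,
the sheaves are acyclic and the transition maps are surjective on sections,
and that the global cohomologies satisfy the Mittag-Leffler condition.
Here the affine open sets form such a basis, and the Mittag-Leffler condition
follows from (\ref{eq:len}).
\end{rema}

\section{Finiteness of Witt vector cohomologies}\label{sec:fin}

In this section we prove (\ref{theo:main}), and hence (\ref{theo:n}).

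\begin{prop}\label{prop:key}
If $n\geq h_F(Z)$, then $\ell({}_pM_{n+1})\leq\ell({}_pM_n)$.
\end{prop}
\begin{proof}
Set $h:=h_F(Z)$ and take $\rho\colon\cW_h(\cO_Z)\lo\cO_Z$ as in
(\ref{eq:rho}), regarded as a morphism of abelian sheaves.
Then $\rho R^{n-h}F=R^n$ on $\cW_{n+1}(\cO_Z)$, because both sides send
$(a_0,\ldots,a_n)$ to $a_0$. Thus an element of $M_{n+1}$ killed by $F$ is
killed by $R^n$, and (\ref{eq:ex}) gives
\begin{equation*}
\Ker(F\colon M_{n+1}\lo M_n)\subset VM_n.
\end{equation*}
Therefore $V$ maps ${}_pM_n=\Ker(FV)$ {\it onto} $\Ker F$, with kernel
$\Ker V$. On the other hand, $F$ maps ${}_pM_{n+1}=\Ker(VF)$ {\it into}
$\Ker V$, with kernel $\Ker F$. Hence
\begin{equation*}
\ell({}_pM_{n+1})\leq\ell(\Ker F)+\ell(\Ker V)=\ell({}_pM_n). \qedhere
\end{equation*}
\end{proof}

The passage to the limit is a routine use of the duality for modules of
finite length over a discrete valuation ring (Matlis duality).

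\begin{lemm}\label{lemm:lim}
Let $(N_n)_{n\geq 1}$ be a projective system of $\cW$-modules of finite length,
and let $c$ be an integer with $\ell({}_pN_n)\leq c$ for all $n$.
Then $\varprojlim_nN_n$ can be generated by $c$ elements.
\end{lemm}
\begin{proof}
The module $E:=\cW[1/p]/\cW$ is divisible, hence injective.
Set $N^*:={\rm Hom}_{\cW}(N,E)$; then $E^*=\cW$.
If $N$ has finite length, then $N^*\simeq N$ and the canonical map
$N\lo N^{**}$ is bijective, as one sees from the case $N=\cW/p^i$.

Set $D:=\varinjlim_nN_n^*$. The $\kap$-vector space
${}_pD=\varinjlim_n{}_p(N_n^*)$ has dimension at most $c$, since any $c+1$ of
its elements come from a single ${}_p(N_n^*)$.
Choose an injection ${}_pD\lo E^{\oplus c}$ and extend it to
$D\lo E^{\oplus c}$. The extension is injective because every element of $D$
is killed by a power of $p$. Its dual is a surjection
$\cW^{\oplus c}\lo D^*=\varprojlim_nN_n^{**}=\varprojlim_nN_n$.
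\end{proof}

\begin{proof}[Proof of {\rm (\ref{theo:main})}]
Set $c:=h_F(Z)\cdot\dim_{\kap}H^q(Z,\cO_Z)$.
The inequality $\ell({}_pM_n)\leq c$ holds for $n\leq h_F(Z)$ by
(\ref{eq:len}), and then for all $n$ by (\ref{prop:key}).
Thus every $M_n$ can be generated by $c$ elements.
So can $H^q(Z,\cW(\cO_Z))$, by (\ref{eq:lim}) and (\ref{lemm:lim}).
\end{proof}

\section{Upper bounds of Artin-Mazur heights and of cohomologies of
$B_n\Omega^1$}\label{sec:ub}

In this section we derive the two corollaries. The results quoted below serve
only to translate (\ref{theo:main}) and to compute an example; they were not
used in \S\ref{sec:fin}.

\begin{proof}[Proof of {\rm (\ref{coro:ht})}]
We may suppose that $h_F(Z)<\infty$.
The height, finite or not, of a commutative formal Lie group over $\kap$ with
$p$-typical Cartier module $M$ equals $\dim_{\kap}M/pM$ (\cite[\S28]{h}).
The Cartier module of $\Phi^q_{Z/\kap}$ is $H^q(Z,\cW(\cO_Z))$
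(\cite[II (4.3)]{am}). Hence the first assertion follows from
(\ref{theo:main}).

The functor $\Phi^q_{Z/\kap}$ has tangent space $H^q(Z,\cO_Z)$, and the
obstructions to lifting its points along small extensions lie in
$H^{q+1}(Z,\cO_Z)$. Under the hypotheses of the second assertion it is
therefore a formal Lie group of dimension $1$, and the first assertion applies.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{coro:b})}]
Let $\varphi$ be the endomorphism of $\cW_n(\cO_X)$ which raises each
coordinate to the $p$-th power, and let $\varphi^q$ be the induced
endomorphism of $H^q(X,\cW_n(\cO_X))$.
By \cite[(3.5)]{ny} there is an exact sequence
\begin{equation*}
0\lo\cW_n(\cO_X)\overset{\varphi}{\lo}\cW_n(\cO_X)\lo B_n\Omega^1_{X/s}\lo 0,
\end{equation*}
whose maps are $\cW$-linear up to powers of $\sigma$.
The kernel and the cokernel of $\varphi^q$ have the same length, so
\begin{equation*}
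\dim_{\kap}H^q(X,B_n\Omega^1_{X/s})=\ell(\Ker\varphi^q)+\ell(\Ker\varphi^{q+1}).
\end{equation*}
Since $p=RV\varphi$ on $\cW_n(\cO_X)$, both kernels are killed by $p$.
Now apply (\ref{theo:main}) in degrees $q$ and $q+1$.
\end{proof}

\begin{exem}\label{exem:sharp}
Suppose that $\kap$ is algebraically closed. Take a $K3$ surface $S$ whose
formal Brauer group has finite height $h$ and an ordinary abelian variety $A$
of dimension $g\geq 1$, and set $Z:=S\times A$.
We have $h_F(S)=h$ (\cite[Theorem 4.5]{y}) and $A$ is $F$-split
(\cite[Theorem 3.2]{yhw}). Taking the product with an $F$-split scheme does
not increase the Yobuko height (\cite[\S4]{yhw}), so $h_F(Z)\leq h$.
The space $H^{g+1}(Z,\cO_Z)=H^2(S,\cO_S)\otimes_{\kap}H^{g-1}(A,\cO_A)$ has
dimension $g$.

By \cite[II (3.5)]{idw}, the rank of $H^{g+1}(Z,\cW(\cO_Z))$ is the dimension
of the part of $H^{g+1}_{\rm crys}(Z/\cW)[1/p]$ with slopes less than $1$.
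By the K\"unneth formula, this part is the tensor product of the slope $1-1/h$
part of $H^2_{\rm crys}(S/\cW)[1/p]$ and the slope $0$ part of
$H^{g-1}_{\rm crys}(A/\cW)[1/p]$. These have dimensions $h$ and $g$.
Hence the rank is $hg$, and the bound in (\ref{theo:main}) is attained.
\end{exem}

\begin{rema}
In \cite[(4.13)]{n} Nakkajima asks whether the rank of $H^q(Z,\cW(\cO_Z))$ is
at most $h_F(Z)$ for every geometrically connected quasi-$F$-split proper
scheme $Z$. By (\ref{exem:sharp}) with $g\geq 2$, this fails as stated.
By (\ref{theo:main}), it becomes true once $h_F(Z)$ is multiplied by
$\dim_{\kap}H^q(Z,\cO_Z)$.
\end{rema}

\end{document}
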